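# Homothetic Trapezoid and Pentagon Representations of Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every planar graph is the intersection graph of homothets of any given smooth convex body, and of any given triangle. Parallelograms do not have this property. We show that they are not the only exception: there is a convex pentagon whose homothets cannot represent all planar graphs. We also show that every planar graph is the intersection graph of homothets of any given trapezoid that is not a parallelogram.

## 1 Preliminaries

Let $S$ be a convex body in the plane. A *homothet* of $S$ is a set $\lambda S+t$ with $\lambda>0$. An *$S$-representation* of a graph assigns a homothet $\mathbf v$ of $S$ to each vertex $v$, so that two homothets intersect exactly when their vertices are adjacent. Overlaps are not restricted in any other way. We call $S$ *universal* if every planar graph has an $S$-representation.

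In 1936, Koebe showed that the disk is universal [9]. Schramm extended this in 1990 to all smooth convex bodies [12]. For bodies with corners, his theorem allows some homothets to shrink to points. Such degeneracies have been ruled out for homothetic triangles and 4-connected triangulations [6], and for regular pentagons and triangulations of a 5-gon [5].

Whether the triangle is universal was a conjecture of Lehmann, who asked if all planar graphs are max-tolerance graphs (see [7, 8]). It was proved by Gonçalves, Lévêque and Pinlou [7]. On the other hand, parallelograms are not universal, since the octahedron is not an intersection graph of axis-parallel rectangles [10].

To our knowledge, no other convex body was known to fail. Abrahamsen and Walczak showed that bodies that are not affinely equivalent give different graph classes [1], but this does not tell which classes contain the planar graphs. This leaves the question of whether every convex body other than a parallelogram is universal.

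**Our Results:** We answer this question in the negative. Let
$$P_\varepsilon=\{(x,y)\in[0,1]^2: x+y\le 2-\varepsilon\}$$
be the unit square with one corner cut off.

**Theorem 1.** *There exist $\varepsilon>0$ and a planar graph $G$ that has no $P_\varepsilon$-representation. More generally, $G$ has no $S$-representation for any convex body $S$ with $P_\varepsilon\subseteq S\subseteq[0,1]^2$.*

Being close to a square and having parallel sides is not by itself an obstruction. If the cut is extended to a neighbouring corner, then the body becomes universal.

**Theorem 2.** *Every trapezoid that is not a parallelogram is universal.*

For Theorem 2 we use induction on separating triangles and reserve a private region for each face. This technique was used for strings by Chalopin, Gonçalves and Ochem [4] and by Biedl and Derka [2], and for triangles in [7]. As in [7], we start from Schramm's theorem and then deal with points where three bodies meet. In [7] such a point is opened into a hole. We instead hide the intersection of two of the bodies inside the third, and obtain a private region that is open on one side.

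For Theorem 1 we show that with $P_\varepsilon$, hiding an intersection in this way forces a body to lie almost entirely inside a neighbour. Our graph forces this twice in a row, which is impossible.

## 2 Definitions and Basic Results

A *triangulation* is a simple plane graph in which all faces are triangles. A *separating triangle* is a 3-cycle that is not a face. We use two standard facts. Deleting the vertices of a face does not disconnect a triangulation, and a triangulation without separating triangles has no vertex cut of size at most 3.

We need Schramm's Convex Packing Theorem in the following form.

**Theorem 3** ([12, Section 8], see also [5, Theorem 1])**.** *Let $G$ be a triangulation with outer vertices $a,b,c$, and let $S$ be a convex body. Divide a simple closed polygonal curve into three arcs and assign them to $a,b,c$. Then each inner vertex can be assigned a point or a homothet of $S$ in the closed region bounded by the curve, so that the homothets have disjoint interiors and the sets of adjacent vertices intersect.*

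The sets of non-adjacent vertices may intersect as well.

### 2.1 Two Facts about Homothets

The first fact is a form of the well-known pseudo-disk property of homothets (see e.g. [3]).

**Lemma 4.** *Let $U,V$ be homothets of a convex body. Let $pp'\subseteq U$ and $qq'\subseteq V$ be segments with $p,p'\notin V$ and $q,q'\notin U$. Then the two segments are disjoint.*

*Proof.* Otherwise $pqp'q'$ is a convex quadrilateral. Assume that $U$ is not larger than $V$. The difference $\psi=h_U-h_V$ of the support functions is concave and positively homogeneous. So $\{\psi>0\}$ is a convex cone that avoids $0$.

Strictly separating $p$ and $p'$ from $V$ gives normals $n,n'$ with $\psi>0$. Strictly separating $q$ and $q'$ from $U$ gives normals $k,k'$ with $\psi<0$. The vectors $n,k,n',k'$ lie in the open normal cones of the quadrilateral at $p,q,p',q'$, so they appear in this cyclic order. The convex cone $\{\psi>0\}$ then contains $k$ or $k'$, a contradiction. ∎

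The second fact is a length–area estimate in the manner of Rodin and Sullivan [11].

**Lemma 5.** *Consider an $S$-representation of a planar graph, where $P_{1/2}\subseteq S\subseteq[0,1]^2$. Let $Q_1,\dots,Q_m$ be vertex-disjoint paths with $n_1,\dots,n_m$ vertices, each having a body that meets a fixed disk of radius $d$. Let $0<\delta\le1$. If $\sum_k 1/n_k>576\pi/\delta^2$, then for some $k$ the union of the bodies of $Q_k$ has diameter less than $\delta d$.*

*Proof.* Set $t_v=\min(\operatorname{diam}\mathbf v,d)$ if $\mathbf v$ meets the concentric disk of radius $2d$, and $t_v=0$ otherwise. In the first case, $\mathbf v$ contains a homothet of area at least $t_v^2/4$ within the concentric disk of radius $3d$. No point lies in five bodies, since the graph is planar. Hence $\sum_v t_v^2\le144\pi d^2$.

If the union of $Q_k$ has diameter at least $\delta d$, then $\sum_{v\in Q_k}t_v\ge\delta d/2$. By the Cauchy–Schwarz inequality, $\sum_{v\in Q_k}t_v^2\ge\delta^2d^2/(4n_k)$. This cannot hold for all $k$. ∎

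### 2.2 Rooms and Private Regions

Universality is invariant under affine maps. So for Theorem 2 we may use the trapezoid
$$T=\{x\ge0,\ 0\le y\le\tau,\ x+y\le1\},\qquad 0<\tau<1 .$$
It has a *base*, a *top*, a vertical *left leg* and a slanted *right leg*. Until the end of Section 4, all bodies are homothets of $T$.

The half-planes $A=\{x+y\le0\}$ and $B=\{x\ge0\}$ are called *walls*. Between them lies the wedge $W=\{x\le0,\ x+y\ge0\}$, which opens upwards.

**Definition 6 (Room).** A *room* is given by $A$, $B$ and a third set $C$, or by a translate of these three sets. There are three types.

1. $C$ is a *lid* $\{y\ge t\}$ with $t>0$. The room is the triangle $W\cap\{y\le t\}$.
2. $C$ is a *floor* $\{y\le t\}$ with $t>0$. The room is $W\cap\{y\ge t\}$.
3. $C$ is a *plug*, i.e., a body whose base has one end on each boundary ray of $W$. The room is the closure of the unbounded component of $W\setminus C$.

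The *sides* of a room are its intersections with $A$, $B$ and $C$. A *corner* is a point on two sides.

**Definition 7 (Packing).** Let $G$ be a triangulation with outer vertices $a,b,c$. A *packing* of $G$ in a room assigns $A,B,C$ to $a,b,c$, and assigns to the inner vertices bodies in the room with disjoint interiors. An inner body must meet another set exactly when the two vertices are adjacent.

A *private region* of an inner face $f$ is a lid room or plug room $R'$ within the given room, with two properties. The three sets of $f$ meet $R'$ exactly in its three sides, and all other sets meet $R'$ at most in its corners.

**Lemma 8.** *Consider bodies with disjoint interiors in a room, together with the sets $A,B,C$.*

1. *In a lid room or plug room, none of these bodies contains a corner.*
2. *No point of the room lies in four of the sets.*
3. *If a point $z$ of the room lies in three sets, then they can be named $X,Y,Y'$ as follows. Either $X$ is the floor, or $z$ is on the top of $X$. Either $Y=A$, or $z$ is the right end of the base of $Y$. Either $Y'=B$, or $z$ is the left end of the base of $Y'$.*

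*Proof.* Consider the three open sectors of directions
$$L=(135^\circ,180^\circ),\qquad R=(0^\circ,90^\circ),\qquad D=(270^\circ,315^\circ).$$
A set *occupies* a sector at $z$ if it contains all points near $z$ in these directions. At an interior point it occupies all three. At boundary points we have the following.

| Position of $z$ | Sectors occupied |
|---|---|
| right end of a base | $L$ |
| left end of a base | $R$ |
| on a top (ends included) or on the floor | $D$ |
| inside a base or on the lid | $L,R$ |
| inside a right leg or on $A$ | $L,D$ |
| inside a left leg or on $B$ | $R,D$ |

A sector occupied by a body in the room is occupied by no other set. If $z$ is not a corner, then at most one of $A,B,C$ contains it, and the claims follow from the table. At a corner, the two outer sets occupy all three sectors unless they are the floor and a wall. In that case one sector remains, which gives the situation in (3). ∎

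We call a point as in (3) a *pin*.

## 3 Packings of Trapezoids

We begin with triangulations that have no separating triangles. The argument against degenerate bodies is the one used in [5, 6].

**Lemma 9.** *A triangulation $G$ without separating triangles has a packing in every room, for every labelling $a,b,c$ of its outer vertices.*

*Proof.* For a lid room, apply Theorem 3 to its three sides.

A floor room or plug room is unbounded. Scale it by a small factor $t$ about the apex of $W$, cut it off at height 1, add the cutting segment to the arc of $a$, and apply Theorem 3. We claim that for some $t$, all inner sets stay below height $1/2$.

Let $t\to0$ along a sequence for which all sets converge. Each inner set tends to a point or a body in $W$, and the arc of $c$ tends to the apex. No body in $W$ contains the apex. Since $G-\{a,b\}$ is connected, every inner set therefore tends to the apex. This proves the claim, and we scale back.

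Suppose that some inner vertices are represented by points, and let $K$ be a component of the graph that they induce. All vertices of $K$ have the same point, and it lies in the sets of all neighbours of $K$. By Lemma 8, $K$ has at most three neighbours. They do not form a vertex cut, so they are $a,b,c$. But the three arcs have no common point. Hence all inner sets are bodies.

It remains to exclude additional contacts. Choose a contact point for each intersecting pair that includes an inner body. Join an interior point of each body to the contact points on its boundary. Draw $a,b,c$ outside the curve, joined to each other and to the contact points on their arcs. Each contact point now has degree 2 or 3, and can be replaced by an edge or a triangle without creating crossings. So the intersection graph is planar. It contains the triangulation $G$, and therefore equals $G$. ∎

The next lemma does not require the absence of separating triangles.

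**Lemma 10.** *In a packing of a triangulation $G$ with at least four vertices, every inner face $f$ has a pin or a private region.*

*Proof.* Assume that the three sets of $f$ have no common point. We distinguish two cases.

**Case 1: $f=(a,b,r)$, and the room has a floor or a plug.** The body $\mathbf r$ touches both walls, so it is a plug. Let $R'$ be its plug room.

Every other inner body lies either in $R'$ or on or below the line through the base of $\mathbf r$. The set $C$ also lies on or below this line. By Lemma 8(1), a body in $R'$ lies strictly above the line. Since $G-f$ is connected and contains $c$, no body lies in $R'$. So $R'$ is a private region.

**Case 2: All other faces.** Each set of $f$ has the form
$$\{x\ge\alpha,\ y\ge\beta,\ x+y\le\gamma,\ y\le\delta\},$$
where infinite values are allowed. Such a set is non-empty exactly when $\beta\le\delta$ and $\alpha+\beta\le\gamma$. Let $\alpha^*,\beta^*$ be the largest and $\gamma^*,\delta^*$ the smallest values among the three sets.

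The sets intersect pairwise, so $\beta^*\le\delta^*$. They have no common point, so $\alpha^*+\beta^*>\gamma^*$. Since any two of them intersect, $\alpha^*,\beta^*,\gamma^*$ are attained by three different sets. In particular, none of the three is the floor. Define
$$\Delta=\{x\le\alpha^*,\ y\le\beta^*,\ x+y\ge\gamma^*\}.$$
This is a lid room. Each of its corners lies in the two sets that define it, again because these two sets intersect. By convexity, the three sets meet $\Delta$ exactly in its sides.

Each corner of $\Delta$ lies in an inner body or is a corner of the given room. Hence $\Delta$ lies in the convex hull of the given room. Let $\Delta^\circ$ be $\Delta$ without its corners.

A wall, lid or floor that does not belong to $f$ misses $\Delta^\circ$. Otherwise its boundary would contain a side of $\Delta$, and it would overlap the set of $f$ on that side. This set can be neither a body nor another of the half-planes.

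Now suppose that an inner body or the plug meets $\Delta^\circ$ and does not belong to $f$. Its interior avoids the sets of $f$, and these sets together with $\Delta$ cover a neighbourhood of $\Delta^\circ$. So it lies in $\Delta$, and by Lemma 8(1) it lies in $\Delta^\circ$.

Since $G-f$ is connected, all sets outside $f$ are then bodies in $\Delta^\circ$. So $f$ contains every outer vertex whose set is a half-plane. This means that $f$ is the outer face or that we are in Case 1, a contradiction.

Thus no other set meets $\Delta^\circ$. In particular $\Delta$ lies in the given room, and it is a private region. ∎

**Lemma 11.** *Let $G$ be a triangulation with at least four vertices, and fix a room. Then $G$ has an induced subtriangulation $G_0$, with the same outer face and at least four vertices, that has a packing in which every inner face of $G_0$ has a pin or is a face of $G$.*

*Proof.* Delete the interiors of all separating triangles of $G$, and pack the result $G_0$ by Lemma 9.

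Suppose that an inner face $f$ of $G_0$ has no pin and contains vertices of $G$. Take the part of $G$ on and inside $f$, and delete the interiors of its separating triangles. By Lemmas 9 and 10, the resulting triangulation can be packed in a private region of $f$. The new bodies avoid the corners of this region. So we obtain a packing of a larger induced subtriangulation, and we repeat. ∎

## 4 From Packings to All Planar Graphs

It remains to fill the faces that have a pin. We turn each pin into a small floor room and use induction. From now on, bodies may overlap.

**Lemma 12.** *Let $G$ be a triangulation with outer vertices $a,b,c$, in any order, and let $C=\{y\le1\}$. The inner vertices of $G$ have a $T$-representation with the following properties.*

1. *The body of an inner neighbour of $a$, $b$ or $c$ meets, respectively, the ray $W\cap A$, the ray $W\cap B$ or the segment $W\cap\{y=1\}$.*
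2. *The body of an inner vertex not adjacent to $a$, $b$ or $c$ is disjoint from, respectively, $A$, $B$ or $C$.*

*Proof.* We use induction on the number of vertices. There is nothing to show for a triangle. Otherwise, apply Lemma 11 to the floor room.

For every inner face of $G_0$ that has a pin, name its sets $X,Y,Y'$ as in Lemma 8(3). By induction, fix a representation of the part of $G$ inside this face, in which the vertices of $Y,Y',X$ play the roles of $a,b,c$.

**Enlarging the bodies.** Put $\mu=\min(\tau,1-\tau)/4$, and let $o$ be the point of $T$ at distance $\mu$ below the midpoint of the top. Suppose that we enlarge a body by a homothety centred at its copy of $o$, and that its top rises by $e$. Then both ends of the top move outwards horizontally by at least $2e$.

Let $\delta>0$ be small. Raise the floor by $\delta$. Enlarge each inner body in the above way with ratio $1+\delta^{k+2}$, where $k$ is the number of inner bodies with a strictly lower base. The walls stay fixed.

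For small $\delta$, disjoint sets remain disjoint. Contacts with the boundary rays of $W$ are kept. A body that stood on the old floor crosses the new floor within $W$.

**Filling a pin.** Let $z$ be a pin with sets $X,Y,Y'$, and let $e$ be the amount by which the top of $X$ has risen. Each of $Y,Y'$ is a wall or a body whose base is at the height of $z$. By the choice of the ratios, their legs have moved by $o(e)$ as $\delta\to0$.

The lines through the new right leg of $Y$ and the new left leg of $Y'$ meet in a point $z'=z+o(e)$. (For a wall, use its boundary line.) The two lines have moved towards each other and the bases have moved down. So $z'$ lies on both legs, and it lies in $W$. Above $z'$, the legs bound a translate $W'\subseteq W$ of $W$.

At the height of the new top of $X$, the wedge $W'$ has a cross-section within horizontal distance $e+o(e)$ of $z$. Since $z$ was on the old top, this cross-section lies on the new top of $X$.

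Take the homothety that maps $W$ to $W'$ and the line $y=1$ to the line through the new top of $X$. Apply it to the representation that we fixed for this face. The image lies within distance $O(e)$ of $z$.

By property (1), each inserted body meets those of $X,Y,Y'$ to which it should be adjacent. By property (2), it misses the others, since $Y,Y',X$ are contained in the images of $A,B,C$. All other sets of the packing, and all other pins, are at positive distance from $z$. So for small $\delta$ no further intersections arise.

Doing this at all pins represents all inner vertices of $G$. If one of $X,Y,Y'$ is a wall or the floor, then the inserted bodies inherit (1) and (2) for it from the induction hypothesis. Finally, scale by $1/(1+\delta)$ about the apex of $W$ to return the floor to height 1. ∎

*Proof of Theorem 2.* Every planar graph is an induced subgraph of the graph formed by the inner vertices of some triangulation. Apply Lemma 12 and delete the bodies that are not needed. ∎

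## 5 A Planar Graph without Pentagon Representation

In this section, $P_\varepsilon\subseteq S\subseteq[0,1]^2$, and we consider $S$-representations of planar graphs. The *size* $|\mathbf v|$ of a body is the side length of its bounding square. We use two properties of the shape.

- **(P1)** With any point, $\mathbf v$ contains the horizontal segment from this point to the left side of its square.
- **(P2)** A vertical line that meets $\mathbf v$ does so in an interval that starts at the bottom of the square and has length at least $(1-\varepsilon)|\mathbf v|$. The length is $|\mathbf v|$ unless the line is within distance $\varepsilon|\mathbf v|$ of the right side of the square.

### 5.1 Fans

**Definition 13 (Fan).** A *fan* at a vertex $h$ consists of the following neighbours of $h$.

- An induced path or cycle $v_1,v_2,\dots$, called the *rim*.
- For each rim edge $v_iv_{i+1}$, three further vertices that form a path $v_ip_iq_ip_i'v_{i+1}$.

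There are no other edges between these *fan vertices*. In addition, each fan vertex has its own neighbour of degree 1.

The last condition ensures that each fan body has a point that lies neither in $\mathbf h$ nor in another fan body. We call it a *free point*.

The following lemma is the main step. It says that small rim bodies along the right side of $\mathbf h$ must be almost completely hidden in $\mathbf h$.

**Lemma 14.** *There are absolute constants $\ell,\eta>0$ such that the following holds whenever $\varepsilon\le\eta$. Let $h$ have a fan, and let the square of $\mathbf h$ be $[-1,0]\times[0,1]$. Assume that every point of $\sigma=\{0\}\times[1/3,2/3]$ is within distance $\eta$ of a rim body of diameter at most $\eta$. Write $I(v)=\mathbf v\cap\{x=0\}$. Then the rim has a subpath $u_1,\dots,u_r$ such that:*

1. *each $\mathbf u_i$ meets $\sigma$ and has size at most $\ell/100$;*
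2. *$I(u_1),\dots,I(u_r)$ are disjoint and appear in this order from bottom to top;*
3. *$I(u_1)$ and $I(u_r)$ are at distance at least $\ell$;*
4. *each $\mathbf u_i$ lies in the half-plane $x\le\varepsilon|\mathbf u_i|$.*

*Proof.* Every fan body meets $\mathbf h$, and no point lies in five bodies. Comparing areas shows that only a bounded number of fan bodies have size at least $1/10$.

Call a fan vertex *exceptional* if it is within two steps, among the fan vertices, of such a body or of an end of the rim. The fan vertices induce a graph of maximum degree at most 4. So the number of exceptional vertices is at most an absolute constant $c$. Set
$$\ell=\frac1{40(c+1)},\qquad s=\frac{\ell}{100},\qquad \eta=\frac{s}{40}.$$
Call a fan body *small* if it meets the line $x=0$ and has size at most $s$.

**Step 1: Finding a segment that sees only small bodies.** Consider a fan body of size less than $1/10$ that comes within $1/100$ of $\sigma$. It lies in a region where $\mathbf h$ coincides with the half-plane $x\le0$. It meets $\mathbf h$ and has a free point, so it meets the line $x=0$.

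Let $\sigma'=\{0\}\times[0.4,0.6]$. We claim that a fan body $\mathbf v$ is small if it meets $\sigma'$, or if it has size less than $1/10$ and comes within $1/100$ of $\sigma'$. In both cases $I(v)$ is non-empty and comes within $1/50$ of $\sigma'$.

If $|\mathbf v|>40\eta$, then by (P2) the set $I(v)\cap\sigma$ contains a segment of length $25\eta$. By assumption, this segment meets four different rim bodies. But the closed neighbourhood of a fan vertex contains at most three rim vertices. This proves the claim.

In particular, the exceptional bodies meet $\sigma'$ in at most $c$ intervals of length at most $s$. So $\sigma'$ contains a segment $\rho$ of length $2\ell$ that meets no exceptional body. By the claim, a rim body that meets $\rho$ is small, and so are all fan bodies within two steps of it.

**Step 2: The rim runs through $\rho$.** The *left part* of a small body is its intersection with $\{x\le0\}$. By (P1), the left parts of adjacent small bodies intersect. By (P2), their intervals are at distance at most $s$. We will also use that two disjoint path-connected subsets of $\{x\le0\}$ cannot contain four alternating points of the line $x=0$.

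Renumber the rim so that $I(v_0)$ comes within $2\eta$ of the midpoint of $\rho$. Follow the rim in both directions up to the first vertices $v_\alpha,v_\beta$, with $\alpha<0<\beta$, whose bodies miss $\rho$.

These vertices exist. Indeed, the ends of a path rim are exceptional, and at least four rim bodies near the ends of $\sigma$ miss $\rho$. The latter fact also shows that $v_\alpha,\dots,v_\beta$ is an induced path. All its bodies are small.

Suppose that $I(v_\alpha)$ and $I(v_\beta)$ both lie above $\rho$. The left parts of $v_\alpha,\dots,v_{-1}$ and of $v_1,\dots,v_\beta$ form two disjoint connected sets. Each meets every segment of length $2s$ in the top quarter of $\rho$. This gives four alternating points, a contradiction.

Likewise, they do not both lie below $\rho$. We may therefore assume that $I(v_\alpha)$ is below $\rho$ and $I(v_\beta)$ is above it.

**Step 3: Consecutive intervals are disjoint.** The path $v_\alpha,\dots,v_\beta$ has a subpath whose intervals lie in $\rho$ at distance more than $5s$ from its ends, and which leads from within $7s$ of the lower end to within $7s$ of the upper end. Let $v_i,v_{i+1}$ be consecutive on this subpath. Then $I(q_i)\subseteq\rho$. We show that $I(v_i)$ lies below $I(q_i)$.

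Choose points
$$a\in\mathbf v_i\cap\mathbf v_{i-1},\qquad a'\in\mathbf v_{i+1}\cap\mathbf v_{i+2},\qquad b'\in\mathbf v_{i+1}\cap\mathbf p'_i$$
in the half-plane $x\le0$. Let $b$ be a free point of $\mathbf v_i$. It has positive $x$-coordinate, so the segment $ab$ meets the line $x=0$ in a point $m\in I(v_i)$.

We have $a,b\notin\mathbf v_{i+1}$ and $a',b'\notin\mathbf v_i$. By Lemma 4, the segments $ab$ and $a'b'$ are disjoint. Hence the following two connected sets are disjoint:

- the segment $am$ together with the left parts of $v_\alpha,\dots,v_{i-1}$;
- the segment $a'b'$ together with the left parts of $q_i,p_i',v_{i+2},\dots,v_\beta$.

The first contains $I(v_\alpha)$ and $m$. The second contains $I(q_i)$ and $I(v_\beta)$. They cannot alternate, so $m$ is below $I(q_i)$. Since $v_i$ and $q_i$ are not adjacent, all of $I(v_i)$ is below $I(q_i)$. The symmetric argument shows that $I(v_{i+1})$ is above $I(q_i)$.

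The bodies $\mathbf v_i$ and $\mathbf v_{i+1}$ intersect, and $I(v_{i+1})$ starts at the bottom of $\mathbf v_{i+1}$. So $\mathbf v_i$ reaches higher than $I(v_i)$. By (P2), it lies in the half-plane $x\le\varepsilon|\mathbf v_i|$. The subpath without its last vertex now has all four properties. ∎

### 5.2 The Graph

Let $K$ be a large integer, let $N$ be large compared with $K$, and put $n=NK$. The precise conditions appear below and depend only on $\eta$. Set
$$\varepsilon=\min\{\eta/40,\ \ell/(4K)\}.$$

A *core* is the following planar graph. A vertex $h$ has a fan whose rim is a cycle $w_0,\dots,w_{N-1}$, with $h$ drawn inside. On the outside of this cycle, each $w_i$ has a fan whose rim is a path $y_{iK},\dots,y_{iK+K-1}$. The additional vertices of each fan are drawn in its triangles.

Take a cylindrical grid with $n$ columns and $2n+1$ rings. Place one core at each end, and join its vertex $y_j$ to the end of column $j$. Subdivide each grid edge and each joining edge once. The result is a planar graph $G$.

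Assume for contradiction that $G$ has an $S$-representation. We extract a plane drawing of the grid, by an argument that goes back to Sinden [13].

In each subdivision body, draw a shortest segment between the two neighbouring bodies. In each grid body, join the ends of these segments to an interior point. In the union of each core, connect the ends by a plane tree. Contracting the two trees gives a plane drawing of the grid with an apex at each end. This graph is 3-connected, so the drawing has the usual faces.

The middle ring surrounds one of the two cores. From now on we consider only this core, and we number the rings $1,2,\dots$ starting from it. Let $\gamma$ be the drawing of ring 1, and let $\gamma_j$ be its edge between columns $j$ and $j+1$. The union of the core is connected and disjoint from $\gamma$, so it lies inside $\gamma$.

For $2\le k<n/2$, let $Q(j,k)$ be the following path, with indices taken modulo $n$. It starts at $y_{j-k}$, follows column $j-k$ to ring $k$, follows ring $k$ across column $j$, and returns along column $j+k$ to $y_{j+k}$. It has $8k+1$ vertices. For fixed $j$, these paths are vertex-disjoint.

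**Claim 15.** *Let $D$ be a convex set that contains the bodies of $Q(j,k)$, as well as a curve from $\mathbf y_{j-k}$ to $\mathbf y_{j+k}$ within the union of the core. Then $\gamma_j\subseteq D$.*

*Proof.* The drawing of $Q(j,k)$, closed up through the tree of the core, is a simple closed curve that surrounds $\gamma_j$. Replace the tree path by the given curve, extended within $\mathbf y_{j-k}$ and $\mathbf y_{j+k}$. The two routes differ by a closed curve inside $\gamma$, so the winding numbers about points of $\gamma$ do not change. We obtain a closed curve in $D$ that winds around every point of $\gamma_j$. ∎

### 5.3 Proof of Theorem 1

We apply Lemma 14 first to $h$ and then to one of its rim vertices.

**The fan of $h$.** Normalize the square of $\mathbf h$ to $[-1,0]\times[0,1]$. Fix $j$, and let $y_j$ belong to the fan of $w_i$. For $1\le t\le N/3$, extend $Q(j,tK)$ by $w_{i-t}$ and $w_{i+t}$.

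These paths are vertex-disjoint, have at most $11tK$ vertices, and have bodies that meet $\mathbf h$. The harmonic series diverges. So if $N$ is large enough, Lemma 5 shows that one of them has a union of diameter less than $\eta/2$.

The convex hull of this union contains a segment in $\mathbf h$ between the two end bodies. By Claim 15, it contains $\gamma_j$. Thus every point of $\gamma$ lies in a set of diameter less than $\eta/2$ that meets $\mathbf h$ and contains a rim body.

The horizontal ray going right from a point of $\sigma$ must hit $\gamma$. By the above, it does so within distance $\eta/2$. So the hypothesis of Lemma 14 holds for $h$, and we obtain a subpath $u_1,\dots,u_r$.

Start at a vertex of this subpath whose interval is closest to the midpoint between $I(u_1)$ and $I(u_r)$. As long as possible, move to a neighbour on the subpath that is more than twice as large. The visited sizes sum to at most $\ell/50$, so we stop before reaching an end.

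We obtain consecutive rim vertices $w^-,w,w^+$, ordered from bottom to top, with $|\mathbf w^\pm|\le2|\mathbf w|$.

**The fan of $w$.** Rescale so that $|\mathbf w|=1$ and $\mathbf w$ spans the heights $[0,1]$, keeping the right side of $\mathbf h$ on the line $x=0$. Lemma 14 and (P2) give the following.

- The right side of the square of $\mathbf w$ is on a line $x=\xi$ with $0\le\xi\le\varepsilon$.
- The bodies $\mathbf w^-,\mathbf w,\mathbf w^+$ lie in $x\le2\varepsilon$, and their left parts lie in $\mathbf h$.
- The body $\mathbf w^-$ has no point above height $2\varepsilon$, and $\mathbf w^+$ has no point below height $1-\varepsilon$.

Let $j$ run from the middle index of the fan of $w^-$, through the fan of $w$, to the middle index of the fan of $w^+$. For $2\le k\le K/3$, both ends of $Q(j,k)$ belong to these three fans. So all these paths meet a fixed disk of radius 10. If $K$ is large enough, Lemma 5 gives for each $j$ a path $Q(j,k)$ whose union has diameter less than $\eta/10$.

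Each end body of this path meets one of $\mathbf w^-,\mathbf w,\mathbf w^+$. It does so outside $\mathbf h$, and hence at a point with $0<x\le2\varepsilon$. By (P1), a horizontal segment of length at most $2\varepsilon$ leads from there, within the core, to the right side of $\mathbf h$.

Let $D_j$ be the convex hull of the bodies of the path and these two segments. It has diameter at most $\eta/10+4\varepsilon\le\eta/5$, and it meets the line $x=0$. By Claim 15, it contains $\gamma_j$.

These edges $\gamma_j$ form a curve that starts within $\eta/5$ of $\mathbf w^-$ and ends within $\eta/5$ of $\mathbf w^+$. So for each height in $[1/3,2/3]$, some $D_j$ has a point at that height. This $D_j$ is too far from $\mathbf w^-$ and $\mathbf w^+$ to meet them. Hence the end bodies of its path are rim bodies of the fan of $w$.

Thus every point of $\{\xi\}\times[1/3,2/3]$ is within distance $2\eta/5+\varepsilon\le\eta$ of such a rim body of diameter at most $\eta$. So Lemma 14 applies to $w$.

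**The contradiction.** The subpath given by Lemma 14 has at most $K$ vertices and spans a height of at least $\ell$. So one of its bodies $\mathbf y$ has size at least $\ell/K$.

This body meets the segment $\{\xi\}\times[1/3,2/3]$ and lies in $x\le\xi+\varepsilon|\mathbf y|$. Therefore its left side has $x$-coordinate at most
$$\xi-(1-\varepsilon)|\mathbf y|\le\varepsilon-\frac{\ell}{2K}<0 .$$
By (P1), $\mathbf y$ contains a point of $\{0\}\times[1/3,2/3]$. This point lies in $\mathbf h$. But $y$ and $h$ are not adjacent in $G$, a contradiction. This proves Theorem 1. ∎

## 6 Conclusions and Outlook

We proved that parallelograms are not the only convex bodies whose homothets fail to represent all planar graphs, and that all other trapezoids succeed. Near the square, the answer depends delicately on the shape. Rounding all four corners gives a universal body, by Schramm's theorem. So does tilting one side by any amount, by Theorem 2. Cutting or rounding a single corner by a small enough amount does not, by Theorem 1.

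We do not obtain a classification of all universal bodies. It remains open even for the pentagons $P_\varepsilon$. They are not universal for small $\varepsilon$, while $P_1$ is a triangle and hence universal. Is there a threshold in between, or does every $P_\varepsilon$ with $0<\varepsilon<1$ fail?

Our value of $\varepsilon$ is very small and our graph is very large, because Lemma 5 is applied to a harmonic series. It would be interesting to find a small counterexample.
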